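# Four-Wave Resonances of Poincaré Waves in Rotating Shallow Water: Validity of the Amplitude Equations, Instability and Saturation

Claude

*Autonomous unpublished manuscript*

**Abstract**—The paper gives a rigorous weakly nonlinear theory of Poincaré waves. We consider a smooth modulated quasi-periodic wave field of amplitude $\varepsilon$ together with a potential vorticity anomaly of order $\varepsilon^2$. On times of order $\varepsilon^{-2}$, the solution of the full shallow water equations is proved to follow a system of four-wave envelope equations coupled to a geostrophic flow. All coefficients of this system are explicit. The mutual frequency shift of two waves is found in closed form and is shown to be positive. It follows that every pair of small-amplitude waves with distinct nonzero wave vectors is unstable, and the increment and saturation level are obtained. A standing wave of any wavelength is shown to be able to pass almost all of its energy to a rotated standing wave.

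**Keywords:** Poincaré waves, shallow water, four-wave resonance, modified energy, instability, saturation

## INTRODUCTION

This work concerns the exchange of energy among Poincaré (inertia-gravity) waves in a rotating fluid layer. Their dispersion law admits no resonant triads, so waves of amplitude $\varepsilon$ need a time of order $\varepsilon^{-2}$ to act on one another. The averaging theorems for rotating shallow water (Embid and Majda, 1996; Babin et al., 1997) concern the triad scale $\varepsilon^{-1}$. The global solutions of Cheng and Xie (2011) are localized and disperse. Neither approach describes a finite transfer of energy by quartets.

On the longer scale there are several formal theories. The Hamiltonian four-wave description goes back to Falkovich and Medvedev (1992), and the coupling of long waves to vortical motion was studied by Falkovich et al. (1994). Expansions to quartet order were carried out by Thomas (2016) and Owen et al. (2019). Scattering by a geostrophic flow (Ward and Dewar, 2010) and the feedback of waves on that flow (Bühler and McIntyre, 1998; Xie and Vanneste, 2015) are also known. Gallet (2026) combines the analogous effects for surface gravity waves.

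Our starting point is the paper of Klimachkov and Petrosyan (2025). They used multiple scales to obtain envelope equations for one resonant quartet and predicted instabilities and saturation. Their derivation is formal, and the coefficients are not evaluated, so it remains open whether the coupling is nonzero. The equations of motion are also quasilinear, and the waves might break before the exchange takes place.

Here we settle these questions. We prove the validity of the amplitude equations for arbitrarily many carrier waves, with modulation and with a vortical flow. We then evaluate the coefficients and deduce instability and saturation for exact solutions. The evaluation also corrects the earlier prediction: within a quartet, one strong wave cannot amplify three weak ones, and two pumps are needed. To our knowledge, Theorems 1–3 and the closed forms (12) and (26) are new. The tools are normal forms (Shatah, 1985), averaging (Schochet, 1994), profile equations (Joly et al., 1995) and modified energies (Hunter et al., 2015). The closest approximation theorem known to us is that of Düll (2017), for one carrier of a one-dimensional quasilinear Klein–Gordon equation.

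The section "Governing Equations" describes the linear waves and their resonances. The section "Weakly Nonlinear Theory" gives the amplitude equations and proves their validity. The section "Four-Wave Interactions" treats instability and saturation.

## GOVERNING EQUATIONS: LINEAR WAVES AND RESONANCES

We choose units in which the mean depth, gravity and the Coriolis parameter equal one. With $h=1+\eta$ and $u^\perp=(-u_y,u_x)$, the equations are

$$\partial_t\eta+\operatorname{div}(hu)=0,\qquad \partial_tu+u\cdot\nabla u+u^\perp+\nabla\eta=0.\tag{1}$$

The potential vorticity anomaly $q=(\operatorname{curl}u-\eta)/h$ satisfies $\partial_tq+u\cdot\nabla q=0$.

A dot denotes the bilinear product, and $\langle b,b'\rangle=\bar b\cdot b'$. For $U=(\eta,u)$ set

$$L(k)U=(k\cdot u,\ k\eta-iu^\perp),\qquad B(U,U')=(u\cdot u',\ \eta u'+\eta'u).$$

The form $B(U,U')\cdot U''$ is symmetric in its three arguments. Functions of $k$ also denote the corresponding Fourier multipliers. Since $u\cdot\nabla u=(\operatorname{curl}u)u^\perp+\nabla|u|^2/2$, system (1) is exactly

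$$i\partial_tU=L\big(U+\tfrac12B(U,U)\big)-i\,(0,hq\,u^\perp).\tag{2}$$

The matrix $L(k)$ is Hermitian, with eigenvalues $0$ and $\pm\omega(k)$, where $\omega=\sqrt{1+|k|^2}$. Let $\Pi_0,\Pi_\pm$ be its eigenprojections. The Poincaré and geostrophic eigenvectors are

$$e(k)=\frac{(|k|^2,\ \omega k-ik^\perp)}{|k|\sqrt{2\omega}},\qquad g(k)=-\frac{(1,\ ik^\perp)}{\omega^2},\tag{3}$$

with $e(0)=(0,1,-i)/\sqrt2$. We have $|e|^2=\omega$ and $\Pi_0U=g\,(\operatorname{curl}u-\eta)$. Both $\Pi_\sigma$ and the group velocity $c=k/\omega$ are polynomials in the unit vector $(1,k)/\omega$. Therefore

$$|\Pi_\sigma(k+l)-\Pi_\sigma(k)|+|c(k+l)-c(k)|\le C|l|/\omega(k).\tag{4}$$

We shall also use $\omega(k+l)\le2\omega(k)\omega(l)$.

Write $\omega_j=\omega(k_j)$. If $k_0+k_1+k_2=0$, then for all signs $\sigma_j=\pm1$

$$|\sigma_0\omega_0+\sigma_1\omega_1+\sigma_2\omega_2|\ge1/(2\omega_0).\tag{5}$$

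For $\sigma_1=-\sigma_2$ this follows from $|\omega_1-\omega_2|\le|k_0|$. For $\sigma_1=\sigma_2$ it follows from $\omega_1+\omega_2\ge\sqrt{4+|k_0|^2}$, the triangle inequality for the vectors $(1,k_j)$. The same inequality forbids three waves to merge into one. With $p_j=(\omega_j,k_j)$, the only four-wave synchronism is thus

$$p_1+p_2=p_3+p_4.\tag{6}$$

Put $[P]=\Omega^2-1-|K|^2$ for $P=(\Omega,K)$, and $z_{ij}=\omega_i\omega_j-k_i\cdot k_j$. By the Cauchy–Schwarz inequality $z_{ij}\ge1$, with equality only if $k_i=k_j$. In particular, $[p_i\pm p_j]=1\pm2z_{ij}$ has modulus at least one.

**Lemma 1.** *Let four distinct waves satisfy (6), and let $i,j,l\in\{1,2,3,4\}$. If $[p_i+p_j-p_l]=0$, then either $l\in\{i,j\}$, or $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$. Hence the quartet forces no fifth wave resonantly.*

*Proof.* The condition reads $z_{ij}-1=(z_{il}-1)+(z_{jl}-1)$. If $i=j$, it gives $l=i$. Three distinct indices always contain $\{1,2\}$ or $\{3,4\}$, and by (6) the identity holds with that pair as $\{i,j\}$. The three differences are positive, so it cannot hold with another pair. ∎

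## WEAKLY NONLINEAR THEORY: AMPLITUDE EQUATIONS AND THEIR VALIDITY

### Interaction Coefficients

The response to a quadratic forcing with frequency and wave vector $P=(\Omega,K)$ is given by the Hermitian matrix

$$G(P)=\frac{\Omega L(K)+L(K)^2}{[P]},\qquad(\Omega-L)G=L,\qquad\overline{G(P)}=G(-P).\tag{7}$$

For $b=(\beta,m)$ put $D=K\cdot m$ and $J=iK\times m$, and likewise for $b'$. Then

$$[P]\langle b',Gb\rangle=\bar D'D+|K|^2\bar\beta'\beta+\bar\beta'(J+\Omega D)+(\bar J'+\Omega\bar D')\beta+\bar m'\cdot(m-i\Omega m^\perp).\tag{8}$$

On the resonances (6), with $e_j=e(k_j)$, define

$$\begin{aligned}T_{1234}={}&\langle B(e_1,e_2),G(p_1+p_2)B(e_3,e_4)\rangle\\&+\langle B(e_1,\bar e_3),G(p_1-p_3)B(\bar e_2,e_4)\rangle\\&+\langle B(e_1,\bar e_4),G(p_1-p_4)B(\bar e_2,e_3)\rangle.\end{aligned}\tag{9}$$

For $|k|=|k'|$, let $u,u'$ be the velocity parts of $e=e(k)$ and $e'=e(k')$. The scattering coefficient is

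$$S(k,k')=B(\bar e,e')\cdot g(k-k')-\frac i\omega\,\bar u\cdot u'^\perp.\tag{10}$$

Both coefficients grow at most polynomially in the wave vectors. The definitions and (7) give

$$T_{1234}=T_{2134}=T_{1243}=\overline{T_{3412}},\qquad S(k',k)=\overline{S(k,k')}.\tag{11}$$

The real number $N_{12}=N(k_1,k_2)=T_{1212}$ measures the frequency shift that one wave induces in another.

**Proposition 1.** *Let $k_1,k_2\ne0$. Put $w=\omega_1\omega_2$, $r=|k_1||k_2|$, $\gamma=k_1\cdot k_2/r$ and $z=z_{12}$. Then*

$$N_{12}=\frac{r^2\left[(7+8\gamma^2)w^2+4\gamma(1-4\gamma^2)wr-(3-4\gamma^2+4\gamma^4)r^2+5-2\gamma^2\right]}{2w(4z^2-1)}>0.\tag{12}$$

*Proof.* Put $\mu=r\gamma$, $\Omega=\omega_1+\omega_2$, $\Delta=\omega_1-\omega_2$, $K=k_1+k_2$ and $\Sigma=\omega_1^2+\omega_2^2=w^2+1-r^2$. Apply $B$ to the numerators of $e_1,e_2$ in (3). The quantities in (8) are

$$\beta=(w-1)\mu+i\Delta\,k_1\times k_2,\qquad|\beta|^2=r^2(\mu^2+\Delta^2),$$

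$$D=\Omega(r^2+\beta),\qquad J=(w+1)\beta+r^2(2-\mu),$$

$$\bar m\cdot(m-i\Omega m^\perp)=2r^2(w-1+\mu)(w+1+\Omega^2).$$

Since $|K|^2=\Omega^2-2-2w+2\mu$, the right side of (8) with $b'=b$ equals $r^2F(w,\mu)$, where

$$\begin{aligned}F(w,\mu)={}&2\mu^3+(4\Sigma+6w+2)\mu^2+(4w\Sigma+8w^2-2w-2)\mu\\&+3(\Sigma^2-4w^2)+(\Sigma+2w+2)(w^2-1).\end{aligned}$$

The normalization in (3) divides this by $4wr^2$. The third term of (9) is obtained by replacing $p_2$ with $-p_2$, which conjugates the numerator of $e_2$. The second term equals $-\mu$, because $-G(0)$ is the projection onto velocities and the velocity part of $B(e_j,\bar e_j)$ is $k_j$. Thus

$$4wN_{12}=\frac{F(w,\mu)}{1+2z}+\frac{F(-w,-\mu)}{1-2z}-4w\mu.$$

Substituting $z=w-\mu$ and the value of $\Sigma$, we obtain

$$2w(4z^2-1)N_{12}=-4\mu^4-16w\mu^3+(8w^2-2+4r^2)\mu^2+4wr^2\mu+r^2(7w^2+5-3r^2),$$

which is the formula in (12).

To prove positivity, divide the first three terms in the bracket by $w^2$. The result is a concave function of $r/w\in[0,1]$. It is positive at $0$, and at $1$ it equals

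$$4(1-\gamma)\left[1+2\gamma+4\gamma^2+\gamma^2(1+\gamma)\right]\ge0.$$

Finally, $5-2\gamma^2>0$. ∎

With $\lambda=|k|^2$, three special cases are

$$N(k,k)=3\lambda^2,\qquad N(k,-k)=\frac{3\lambda^2}{1+4\lambda},\qquad N(k,k^\perp)=\frac{\lambda^2(2+\lambda)}{(1+\lambda)(1+2\lambda)}.\tag{13}$$

### Amplitude Equations and the Approximation Theorem

Fix arbitrary vectors $k^{(1)},\dots,k^{(d)}\in\mathbb R^2$. For $n\in\mathbb Z^d$ let $k_n=\sum_jn_jk^{(j)}$, and let $\omega_n,c_n,e_n$ be the corresponding values of $\omega,c,e$.

A *profile* is a function $f(\theta,X)=\sum_nf_n(X)e^{in\cdot\theta}$ on $\mathbb T^d\times\mathbb X$, where $\mathbb X$ is $\mathbb R^2$ or a flat two-dimensional torus. It defines a function of $x$ by the substitution $\theta_j=k^{(j)}\cdot x$, $X=\varepsilon^2x$. All Sobolev norms are taken in $(\theta,X)$, and $H^\infty=\bigcap_sH^s$. Put $\nabla_0=\sum_jk^{(j)}\partial_{\theta_j}$ and $\tau=\varepsilon^2t$.

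The amplitude equations for a complex profile $a$ and a real profile $Q$ are

$$i(\partial_\tau+c_n\cdot\nabla_X)a_n=\frac12\sum T_{nn_2n_3n_4}\,\bar a_{n_2}a_{n_3}a_{n_4}+\sum_{m:\ \omega_m=\omega_n}S(k_n,k_m)\,Q_{n-m}\,a_m,\tag{14}$$

$$\partial_\tau Q+\nabla_0^\perp\Psi\cdot\nabla_0Q=0,\qquad\Psi_j=-\frac{Q_j}{\omega_j^2}-\sum_{n-m=j,\ \omega_n=\omega_m}S(k_m,k_n)\,a_n\bar a_m.\tag{15}$$

The first sum in (14) runs over $n_2,n_3,n_4\in\mathbb Z^d$ with $n+n_2=n_3+n_4$ and $\omega_n+\omega_{n_2}=\omega_{n_3}+\omega_{n_4}$. To a solution we associate the wave field

$$U_a(t)=\sum_na_n(\varepsilon^2t,X)\,e_n\,e^{i(n\cdot\theta-\omega_nt)}+\text{c.c.}$$

Let $\Phi_*(M)$ be the least nonzero value of $|\omega_{n_1}\pm\omega_{n_2}\pm\omega_{n_3}\pm\omega_{n_4}|$ over indices of modulus at most $M$.

**Theorem 1.** *Let $a(0)$ and a real profile $U'=(\eta',u')$ belong to $H^\infty$, and put $Q(0)=\nabla_0\times u'-\eta'$. System (14), (15) has a unique local solution in $H^\infty$. Let $[0,\tau_0]$ be any compact interval on which this solution exists.*

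*For all sufficiently small $\varepsilon$, the solution of (1) with initial data $\varepsilon U_a(0)+\varepsilon^2U'$ is smooth for $0\le t\le\tau_0/\varepsilon^2$. For every $m$,*

$$\sup_{0\le t\le\tau_0/\varepsilon^2}\Big(\|\varepsilon^{-1}U-U_a\|_{C^m(\mathbb R^2)}+\|\varepsilon^{-2}q-Q\|_{C^m(\mathbb R^2)}\Big)\to0\quad\text{as }\varepsilon\to0.\tag{16}$$

*If $\Phi_*(M)\ge C^{-1}M^{-\nu}$ for some $C,\nu>0$, the left side is $O(\varepsilon^\vartheta)$ for every $\vartheta<1$.*

Convergence needs no condition on the wave vectors. The condition for the rate holds whenever the $k^{(j)}$ have algebraic components. Indeed, a fixed integer multiple of each nonzero frequency combination is then an algebraic integer of bounded degree. Its conjugates are $O(M)$, and their product has modulus at least one.

For the proof we solve (1) for profiles, with $\nabla$ replaced by $\nabla_0+\varepsilon^2\nabla_X$. Each such solution gives an exact solution of (1). Multipliers now act on the mode $e^{i(n\cdot\theta+\Xi\cdot X)}$ through $k=k_n+\varepsilon^2\Xi$, and $|k|\le C(|n|+|\Xi|)$ uniformly in $\varepsilon\le1$.

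### Energy Estimate on the Four-Wave Time Scale

Put $\chi=2(\sqrt h-1)$ and $V=(\chi,u)$. System (1) becomes

$$\partial_tV+u\cdot\nabla V+(1+\chi/2)\,iLV=(0,\chi u^\perp/2).\tag{17}$$

This system is symmetric hyperbolic. Data in $H^\infty$ therefore give a unique smooth solution, which continues while an $H^s$ norm with $s>d/2+2$ stays bounded (Kato, 1975). Set

$$E_s^2=\sum_{|\alpha|\le s}\left(\|\partial^\alpha V\|_{L^2}^2+\varepsilon^{-2}\|\partial^\alpha q\|_{L^2}^2\right),$$

where the derivatives are in $(\theta,X)$.

**Lemma 2.** *Let $s\ge2d+30$ be an integer, $s_0=\lfloor s/2\rfloor+d+10$ and $A>0$. There are $C,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $E_{s_0}\le A\varepsilon$ on $[0,t]$, then $E_s(t)\le2E_s(0)e^{C\varepsilon^2t}$.*

*Proof.* For $|\alpha|\le s$, give the function $\Pi_\pm\partial^\alpha V$ the label $\sigma=\pm1$, and the function $\varepsilon^{-1}\partial^\alpha q$ the label $\sigma=0$. Each such function $Z$ satisfies

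$$(\partial_t+i\sigma\omega+\mathcal A_\sigma)Z=O(\varepsilon E_s)\ \text{ in }L^2,\qquad\mathcal A_\sigma Z=u\cdot\nabla Z+\tfrac i2\sigma\chi\,\omega Z.\tag{18}$$

This follows from Leibniz's rule, applied to (17) and to the transport equation for $q$. By (4), commuting $\Pi_\sigma$ with the coefficients loses no derivative. Moreover, $\Pi_0V=g(hq+\chi^2/4)$, so

$$\|\Pi_0V\|_{H^s}\le C\varepsilon E_s,\qquad\|\Pi_0V\|_{H^{s_0}}\le C\varepsilon^2.\tag{19}$$

After integration by parts in the top-order terms, $dE_s^2/dt$ is a finite sum of integrals $\int\mathfrak b(Z_0,Z_1,Z_2)$. Here $\mathfrak b$ is a trilinear form with bounded constant coefficients. The factor $Z_0$ is a derivative of order at most $(s+1)/2$, and $Z_1,Z_2$ have order at most $s$. Either all three are derivatives of $V$, or one is a derivative of $V$ and two are derivatives of $q/\varepsilon$.

Split each $V$ into its three projections. By (19), terms containing $\Pi_0V$ are $O(\varepsilon^2E_s^2)$. In the other terms the factors carry labels $\sigma_0,\sigma_1,\sigma_2$, of which three or exactly one are nonzero. Let $l$ and $k$ be the wave vectors of $Z_0$ and $Z_1$, and put

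$$\mathfrak m(l,k)=\big(\sigma_0\omega(l)+\sigma_1\omega(k)+\sigma_2\omega(k+l)\big)^{-1}.$$

By (5), $|\mathfrak m|\le2\omega(l)$. We claim also that

$$\begin{aligned}\omega(k)|\mathfrak m|&\le C\omega(l)^2&&\text{if }\sigma_1+\sigma_2\ne0,\\ \omega(k)|\nabla_k\mathfrak m|&\le C\omega(l)^3&&\text{if }\sigma_1+\sigma_2=0.\end{aligned}\tag{20}$$

In the first case the denominator has modulus at least $\omega(k)/2$ when $\omega(k)\ge2\omega(l)$, and otherwise $|\mathfrak m|\le2\omega(l)$ suffices. In the second case $|\nabla_k\mathfrak m|\le\mathfrak m^2|c(k+l)-c(k)|$, and (4) applies.

Let $\mathcal C$ be the integral $\int\mathfrak b(Z_0,Z_1,Z_2)$ with the multiplier $-i\mathfrak m$ inserted in its Fourier representation. By the choice of $s_0$, the Fourier transforms of $Z_0$ and $V$ are $O(\varepsilon)$ in $L^1$ with weight $\omega^3$. That of $(\partial_t+i\sigma_0\omega)Z_0$ is $O(\varepsilon^2)$ in the same norm. Young's inequality gives $|\mathcal C|\le C\varepsilon E_s^2$.

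In $d\mathcal C/dt$ the linear terms give exactly $-\int\mathfrak b(Z_0,Z_1,Z_2)$. The nonlinear terms for $Z_0$ and the remainders in (18) give $O(\varepsilon^2E_s^2)$. It remains to treat $\mathcal A_{\sigma_1}Z_1$ and $\mathcal A_{\sigma_2}Z_2$, each of which has one derivative too many.

Let $j$ be the wave vector of the coefficient $V$. Put $k'=-k-l-j$ and $\mathfrak a_\sigma(k)=\hat u\cdot k+\sigma\hat\chi\,\omega(k)/2$. The two terms combine into one quadrilinear integral, whose multiplier is, up to sign,

$$\mathfrak m(l,k+j)\,\mathfrak a_{\sigma_1}(k)+\mathfrak m(l,k)\,\mathfrak a_{\sigma_2}(k').$$

If $\sigma_1+\sigma_2\ne0$, then (20) bounds each summand by $C\omega(l)^3\omega(j)^2|\hat V|$. If $\sigma_1+\sigma_2=0$, rewrite the multiplier as

$$\big(\mathfrak m(l,k+j)-\mathfrak m(l,k)\big)\mathfrak a_{\sigma_1}(k)+\mathfrak m(l,k)\big(\mathfrak a_{\sigma_1}(k)+\mathfrak a_{-\sigma_1}(k')\big).$$

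The same bound follows from (20), the mean value theorem and $|\mathfrak a_{\sigma_1}(k)+\mathfrak a_{-\sigma_1}(k')|\le C|l+j||\hat V|$. The bound is independent of $k$, so these terms are also $O(\varepsilon^2E_s^2)$.

Thus $\mathcal E=E_s^2+\operatorname{Re}\sum\mathcal C$ satisfies $\mathcal E=(1+O(\varepsilon))E_s^2$ and $|d\mathcal E/dt|\le C\varepsilon^2\mathcal E$. Gronwall's inequality completes the proof. ∎

### Passage to the Amplitude Equations

Write (14), (15) as $\partial_\tau Y=\mathcal F(Y)$, where $Y=(a,Q)$.

**Lemma 3.** *For sufficiently large $s$, and for $Y,Y'$ in a bounded subset of $H^s$,*

$$\operatorname{Re}\,(Y-Y',\mathcal F(Y)-\mathcal F(Y'))_{L^2}\le C\|Y-Y'\|_{L^2}^2.$$

*Proof.* It suffices to bound the quadratic form of the differential of $\mathcal F$ on a variation $(b,R)$. Transport by $c_n$ and by $\nabla_0^\perp\Psi$ is skew-symmetric. By (11), so are the terms $-iT\bar a_{n_2}a_{n_3}b_{n_4}$ and $-iSQ_{n-m}b_m$.

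In $T\bar b_{n_2}a_{n_3}a_{n_4}$, resonance gives $\omega_n,\omega_{n_2}\le\omega_{n_3}+\omega_{n_4}$. The polynomial growth of $T$ therefore falls on the smooth factors $a$, and this term is $O(\|b\|_{L^2})$ by Young's inequality.

The condition $\omega_n=\omega_m$ has the same effect in $SR_{n-m}a_m$ and in the variation of the wave part of $\nabla_0^\perp\Psi$. The remaining part of that variation is a bounded multiplier applied to $R$. Finally, $\nabla_0Q$ is bounded. ∎

*Proof of Theorem 1.* Fix a large $s$. In Steps 1–3 we assume $E_s\le C\varepsilon$ on an interval $[0,t_1]$ with $t_1=O(\varepsilon^{-2})$. The multilinear symbols used below are polynomially bounded together with their first derivatives. The computation therefore loses a number $s_1$ of derivatives that is independent of $s$, and remainders are measured in $H^{s-s_1}$ unless stated otherwise.

*Step 1: the waves.* Put $W=\varepsilon^{-1}(1-\Pi_0)U$ and $Q^\varepsilon=\varepsilon^{-2}q$, so that $U=\varepsilon W+\varepsilon^2gQ^\varepsilon+O(\varepsilon^3)$. A subscript $u$ denotes the velocity part. Equation (2) gives

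$$(i\partial_t-L)W=\tfrac\varepsilon2LB(W,W)+\varepsilon^2\mathcal S+O(\varepsilon^3),\qquad\mathcal S=LB(W,gQ^\varepsilon)-i(1-\Pi_0)(0,Q^\varepsilon W_u^\perp).$$

Let the bilinear operator $\mathcal G$ act as $G(P+P')B$ on wave modes with $P=(\pm\omega(k),k)$ and $P'=(\pm\omega(k'),k')$. By (7), $\tilde W=W-\frac\varepsilon2\mathcal G(W,W)$ satisfies

$$(i\partial_t-L)\tilde W=\varepsilon^2\left(-\tfrac12\mathcal G(W,LB(W,W))+\mathcal S\right)+O(\varepsilon^3).\tag{21}$$

Define $a_n^\varepsilon=e^{i\omega_nt}\langle e_n,(\Pi_+\tilde W)_n\rangle/\omega_n$. Then $W=U_{a^\varepsilon}+O(\varepsilon)$. The expansion

$$\omega(k_n+\varepsilon^2\Xi)=\omega_n+\varepsilon^2c_n\cdot\Xi+O(\varepsilon^4|\Xi|^2)$$

produces the left side of (14). On the right side of (21) we may replace $W$ by $U_{a^\varepsilon}$ and evaluate all symbols at $\Xi=0$. Each term of the equation for $a_n^\varepsilon$ then carries a factor $e^{i\Phi t}$, where $\Phi$ is a combination of two or four frequencies.

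The terms of $\mathcal S$ with $\Phi=0$ give the second sum in (14). In a cubic term with $\Phi=0$, let the inner pair have total frequency $\Omega$ and wave vector $K$. The eigenvalue $\zeta=\pm\omega(K)$ of $L(K)$ contributes the factor

$$-\frac12\,\frac{\omega_n\zeta}{\zeta-\Omega}=\frac{\omega_n}2\,\frac{\zeta}{\Omega-\zeta},$$

and $\zeta/(\Omega-\zeta)$ is the corresponding eigenvalue of $G(\Omega,K)$. So the resonant cubic terms are those of $\frac12\langle e_n,B(W,\mathcal G(W,W))\rangle$. Only the resonances (6) occur. A conjugated outer wave gives the first term of (9). An unconjugated outer wave gives the other two, after symmetrization in the indices 3 and 4. This is the first sum in (14).

*Step 2: the potential vorticity.* Let $\xi=(iL^{-1}W)_u$, with the inverse taken on the wave modes, and put $\tilde Q=Q^\varepsilon+\varepsilon\xi\cdot\nabla Q^\varepsilon$. Since

$$\partial_t\xi=W_u+\tfrac\varepsilon2\big((1-\Pi_0)B(W,W)\big)_u+O(\varepsilon^2),$$

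the transport equation gives

$$\partial_\tau\tilde Q=-\big(gQ^\varepsilon-\tfrac12(1-\Pi_0)B(W,W)\big)_u\cdot\nabla Q^\varepsilon-\xi\cdot\nabla(W_u\cdot\nabla Q^\varepsilon)+O(\varepsilon).$$

We make the replacements of Step 1, and replace $Q^\varepsilon$ by $\tilde Q$. The term $gQ^\varepsilon$ gives the first part of $\Psi$. The non-oscillating wave terms contain $a_n^\varepsilon\bar a_m^\varepsilon$ with $\omega_n=\omega_m=\omega$.

Let $u,u'$ be the velocity parts of $e_n,e_m$, and put $K=k_n-k_m$ and $b=B(e_n,\bar e_m)$. The coefficient of the second derivatives of $\tilde Q$ is a multiple of $u\otimes\bar u'-\bar u'\otimes u$. This tensor is antisymmetric, so the term vanishes. Since $k_n\cdot u$ is $\omega$ times the elevation in $e_n$, and similarly for $e_m$, the contribution to $\xi\cdot\nabla W_u$ is

$$\frac{(u\cdot k_m)\bar u'+(\bar u'\cdot k_n)u}{\omega}=b_u-\frac{\bar u'\cdot u^\perp}{\omega}K^\perp.$$

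We add to this $-((1-\Pi_0)b)_u=-b_u-iK^\perp\,b\cdot g(-K)$. The resulting advecting velocity is $-iK^\perp S(k_m,k_n)$, in agreement with (15).

*Step 3: the oscillating terms.* We have shown that $Y^\varepsilon=(a^\varepsilon,\tilde Q)$ satisfies

$$\partial_\tau Y^\varepsilon=\mathcal F(Y^\varepsilon)+\mathcal F_{\rm osc}+O(\varepsilon),\qquad Y^\varepsilon(0)=Y(0)+O(\varepsilon).$$

Here $\mathcal F_{\rm osc}$ consists of multilinear terms with factors $e^{i\Phi\tau/\varepsilon^2}$, $\Phi\ne0$. Fix $\nu>0$ and take $s>s_1+\nu$. The terms in which some wave index exceeds $M$ in modulus sum to $O(M^{-\nu})$ in $L^2$.

Divide each of the other terms by its $i\Phi$, and call the sum $\mathcal P_M$. Young's inequality gives $\mathcal P_M=O(1/\Phi_*(M))$, with a constant independent of $M$. Suppose $\varepsilon^2\le\Phi_*(M)$. Since $\partial_\tau Y^\varepsilon=O(1)$, the function $Y^\sharp=Y^\varepsilon-\varepsilon^2\mathcal P_M$ obeys

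$$\|\partial_\tau Y^\sharp-\mathcal F(Y^\sharp)\|_{L^2}+\|Y^\sharp-Y^\varepsilon\|_{L^2}\le C\rho_\varepsilon,\qquad\rho_\varepsilon=\varepsilon+M^{-\nu}+\frac{\varepsilon^2}{\Phi_*(M)}.\tag{22}$$

If $M=M(\varepsilon)$ tends to infinity slowly enough, then $\rho_\varepsilon\to0$. Under the additional condition of the theorem, $M=\varepsilon^{-1/\nu}$ gives $\rho_\varepsilon=O(\varepsilon)$.

*Step 4: the limit solution.* The initial data satisfy $E_s(0)=O(\varepsilon)$ for every $s$. Lemma 2 with $s=2d+30$ and a continuity argument give $E_s=O(\varepsilon)$ on some interval $0\le\tau\le\tau_1$. Since $s_0<s$, induction gives the same bound for every $s$ on this interval, once $\varepsilon$ is small.

By (22), Lemma 3 and Gronwall's inequality, the functions $Y^\sharp$ form a Cauchy family in $C([0,\tau_1];L^2)$ as $\varepsilon\to0$. By interpolation they converge in every $H^s$, and the limit solves (14), (15). Lemma 3 also gives uniqueness.

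*Step 5: the whole interval.* Let the solution $Y$ exist on $[0,\tau_0]$. Choose $A$ so that $\|U_a\|_{H^{s_0}}+\|Q\|_{H^{s_0}}\le A-1$ there, for all $\varepsilon$. While $E_{s_0}\le A\varepsilon$ and $\tau\le\tau_0$, Lemma 2 gives $E_s=O(\varepsilon)$. Then (22) and Lemma 3 give $\|Y^\varepsilon-Y\|_{L^2}\le C\rho_\varepsilon$. For $m+1<s-s_1$, interpolation yields

$$\|\varepsilon^{-1}U-U_a\|_{H^m}+\|\varepsilon^{-2}q-Q\|_{H^m}\le C\rho_\varepsilon^{\,1-(m+1)/(s-s_1)}.$$

For large $s$ we may take $m=s_0$. Since $V-U=O(\varepsilon^2)$, this gives $E_{s_0}\le(A-\frac12)\varepsilon$ for small $\varepsilon$. By continuity the estimates hold up to $t=\tau_0/\varepsilon^2$. As $s$ is arbitrary, Sobolev embedding proves (16) and the stated rate. ∎

## FOUR-WAVE INTERACTIONS: INSTABILITY, SATURATION AND COMPLETE CONVERSION

### Equations of One Quartet and the Manley–Rowe Relations

Let four distinct waves satisfy (6), and put $T=T_{1234}$. Take $d=3$ with generators $k_1,k_2,k_3$, so that the fourth wave has index $(1,1,-1)$. Take $U'=0$, so that $Q=0$. By Lemma 1 no other amplitude is excited, and (14) reduces to

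$$\begin{aligned}i\mathcal D_1a_1&=\Omega_1a_1+T\bar a_2a_3a_4,&\qquad i\mathcal D_3a_3&=\Omega_3a_3+\bar Ta_1a_2\bar a_4,\\ i\mathcal D_2a_2&=\Omega_2a_2+T\bar a_1a_3a_4,&\qquad i\mathcal D_4a_4&=\Omega_4a_4+\bar Ta_1a_2\bar a_3,\end{aligned}\tag{23}$$

where

$$\mathcal D_j=\partial_\tau+c_j\cdot\nabla_X,\qquad\Omega_j=\tfrac32|k_j|^4|a_j|^2+\sum_{l\ne j}N_{jl}|a_l|^2.$$

Up to conjugation and normalization, this has the form of Eqs. (41)–(44) of Klimachkov and Petrosyan (2025). Since the $\Omega_j$ are real, we obtain the local Manley–Rowe relations

$$\mathcal D_1|a_1|^2=\mathcal D_2|a_2|^2=-\mathcal D_3|a_3|^2=-\mathcal D_4|a_4|^2=2\operatorname{Im}(T\bar a_1\bar a_2a_3a_4).$$

The coefficients $s_{rj}$ of that paper are thus purely imaginary. They shift frequencies and do not produce the decay or growth described by its Eqs. (59) and (63). Moreover, $\int(|a_2|^2+|a_3|^2)\,dX$ and $\int(|a_2|^2+|a_4|^2)\,dX$ are conserved. Three weak waves in (23) therefore stay weak in the mean square, however strong the first wave is.

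Now let $a_1=b_1$, $a_2=b_2$, $a_3=b_3e^{i\Xi\cdot X}$ and $a_4=b_4e^{-i\Xi\cdot X}$, where the $b_j$ depend only on $\tau$. This shifts the last two wave vectors by $\pm\varepsilon^2\Xi$. We take for $\mathbb X$ a torus on which these envelopes are periodic. System (23) becomes $i\dot b_j=\partial H/\partial\bar b_j$, with

$$\begin{aligned}H={}&c_3\cdot\Xi\,|b_3|^2-c_4\cdot\Xi\,|b_4|^2+\frac14\sum_jN_{jj}|b_j|^4\\&+\sum_{j<l}N_{jl}|b_j|^2|b_l|^2+2\operatorname{Re}(T\bar b_1\bar b_2b_3b_4).\end{aligned}$$

These solutions conserve $\sum|b_j|^2$ and are global, so Theorem 1 applies with every $\tau_0$.

We integrate them by the classical method (Bretherton, 1964; Leblanc, 2024). Consider solutions with wave actions

$$|b_1|^2=I_1-y,\qquad|b_2|^2=I_2-y,\qquad|b_3|^2=|b_4|^2=y,$$

and put $Z=T\bar b_1\bar b_2b_3b_4$. Then $\dot y=-2\operatorname{Im}Z$ and $H=H_0+\Lambda_1y+\Lambda_2y^2+2\operatorname{Re}Z$, where $H_0$ is the value at $y=0$ and

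$$\Lambda_1=(c_3-c_4)\cdot\Xi+\sum_{j=1,2}\left(N_{j3}+N_{j4}-\tfrac12N_{jj}-N_{12}\right)I_j,$$

$$\Lambda_2=\frac14\sum_jN_{jj}+N_{12}+N_{34}-N_{13}-N_{14}-N_{23}-N_{24}.$$

On the level $H=H_0$ we obtain

$$\dot y^2=y^2\left[4|T|^2(I_1-y)(I_2-y)-(\Lambda_1+\Lambda_2y)^2\right].\tag{24}$$

Suppose that $0<y(0)<\min(I_1,I_2)$ and that the bracket is positive at $y(0)$. Then the initial phase of $Z$ can be chosen so that $H=H_0$ and $\dot y(0)>0$.

### Instability and Saturation of an Arbitrary Pair of Waves

For $k_1\ne k_2$, the *resonance curve* is the set of $k_3$ such that $\omega(k_3)+\omega(k_4)=\omega_1+\omega_2$, where $k_4=k_1+k_2-k_3$.

**Theorem 2.** *Let $k_1\ne k_2$ be nonzero, and let $I_1,I_2>0$. For all but finitely many points of the resonance curve, the four waves are distinct and $T\ne0$. At such a point put*

$$\Gamma=2|T|\sqrt{I_1I_2},\qquad R=\sqrt{(I_1-I_2)^2+\Lambda_2^2I_1I_2/|T|^2},\qquad y_*=\frac{2I_1I_2}{I_1+I_2+R}.$$

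*Let $0<\delta<y_*$ and $\tau_0>0$. For all small $\varepsilon$ there is a smooth solution of (1) on $[0,\tau_0/\varepsilon^2]$ which, in the sense of (16), consists of four waves with actions $I_1-y,\ I_2-y,\ y,\ y$. Here $y(0)=\delta$ and*

$$y(\tau)=\frac{2I_1I_2}{I_1+I_2+R\cosh\Gamma(\tau-\tau_*)}\tag{25}$$

*for some $\tau_*>0$. If $R=0$, the last term of the denominator is replaced by a positive multiple of $e^{-\Gamma\tau}$.*

*Proof.* The curve is a level set of a strictly convex, proper, real-analytic function, at a level above its minimum. It is therefore a connected compact analytic curve. The function $|T|^2$ is analytic on it, since it depends on the polarizations only through $\Pi_+(k_j)$. At $k_3=k_1$ it equals $N_{12}^2$, which is positive by Proposition 1. Hence it has finitely many zeros. The four waves are distinct unless $k_3\in\{k_1,k_2\}$.

The map $k\mapsto c(k)$ is injective, so $c_3\ne c_4$. We can thus choose $\Xi$ to make $\Lambda_1=0$. For $v=1/y$, Eq. (24) becomes

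$$\dot v^2=\Gamma^2\left[\left(v-\frac{I_1+I_2}{2I_1I_2}\right)^2-\left(\frac{R}{2I_1I_2}\right)^2\right].$$

The right side is positive for $y<y_*$, and $y_*\le\min(I_1,I_2)$. Integration gives (25) while $\dot y>0$. The formula then holds for all $\tau$, because $y$ is analytic in $\tau$. Theorem 1 supplies the solution of (1). ∎

An arbitrarily weak perturbation therefore grows to the level $y_*/2$ in the time $\varepsilon^{-2}\Gamma^{-1}(\ln(1/\delta)+O(1))$. Its saturation level $y_*$ depends on neither $\delta$ nor $\varepsilon$.

### Complete Conversion of a Standing Wave

Let $k_2=-k_1$, $k_4=-k_3$ and $|k_1|=|k_3|=\kappa>0$. Condition (6) holds for every angle $\varphi$ from $k_1$ to $k_3$. Put $\lambda=\kappa^2$, $\omega=\sqrt{1+\lambda}$ and $\gamma=\cos\varphi$.

**Proposition 2.** *For these quartets*

$$T=\lambda^2\,\frac{1+2\lambda-(2\lambda^2+15\lambda+14)\gamma^2+2(\lambda^2+8\lambda+8)\gamma^4+2i\omega\gamma\sin\varphi\left[4(\lambda+2)\gamma^2-3-2\lambda\right]}{(1+\lambda)\left[(1+2\lambda)^2-4\lambda^2\gamma^2\right]},\tag{26}$$

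*and $T$ never vanishes.*

*Proof.* The first term of (9) is zero, since $K=0$ and $B(e_3,e_4)$ has no velocity part. For the second term, rotate the axes so that $k_1=\kappa(\mathsf s,\mathsf c)$ and $k_3=\kappa(-\mathsf s,\mathsf c)$, where $\mathsf s=\sin(\varphi/2)$ and $\mathsf c=\cos(\varphi/2)$. Then

$$2\omega B(e_1,\bar e_3)=\big((\omega^2+1)\gamma-4i\omega\mathsf s\mathsf c,\ 0,\ 2\kappa(\omega\mathsf c-i\mathsf s)\big).$$

The vector $B(\bar e_2,e_4)$ is the conjugate of $B(e_1,\bar e_3)$ with its velocity part reversed. The matrix $L(k_1-k_3)$ maps $B(e_1,\bar e_3)$ to $(0,f,0)$ and $B(\bar e_2,e_4)$ to $(0,\bar f,0)$, where

$$f=\frac\kappa\omega\left[\mathsf s\big((\lambda+2)\gamma+1\big)+i\omega\mathsf c(2\gamma-1)\right].$$

The second term of (9) is therefore $-\bar f^2/(1+2\lambda-2\lambda\gamma)$, with

$$f^2=\frac{\lambda}{2\omega^2}\left[-\lambda+(5\lambda+6)\gamma+\lambda(\lambda+2)\gamma^2-(\lambda^2+8\lambda+8)\gamma^3\right]+\frac{i\lambda}{\omega}\sin\varphi\left[2(\lambda+2)\gamma^2-\lambda\gamma-1\right].$$

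The third term follows on replacing $\varphi$ by $\varphi+\pi$. The sum of the two is (26).

The imaginary part of the numerator vanishes only when $\gamma^2$ equals $0$, $1$ or $(3+2\lambda)/(4\lambda+8)$. At these values the real part is, respectively,

$$1+2\lambda,\qquad3+3\lambda,\qquad-\frac{4\lambda^4+28\lambda^3+81\lambda^2+112\lambda+64}{8(\lambda+2)^2}.$$

None of them is zero. ∎

**Theorem 3.** *For every $\kappa>0$ there is a nonempty open set of angles $\varphi\in(0,\pi)$ with the following property. For every $\delta\in(0,1/2)$ there is $\tau_0$ such that, for all small $\varepsilon$, system (1) has a smooth doubly periodic solution of amplitude of order $\varepsilon$, with $q\equiv0$, for which:*

- *at $t=0$, the standing wave with wave vectors $\pm k_1$ carries more than a fraction $1-\delta$ of the energy;*
- *at $t=\tau_0/\varepsilon^2$, the standing wave rotated through $\varphi$ carries more than a fraction $1-\delta$ of the energy.*

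*If $\kappa^2\le1/5$, this set contains $\pi/2$.*

Here the energy is the spatial mean of $(h|u|^2+\eta^2)/2$, and the share of a standing wave is the quadratic energy of its Fourier modes.

*Proof.* Take $\Xi=0$, $I_1=I_2=I$, $b_1=b_2$ and $b_3=b_4$. The equations preserve these equalities. Put

$$\Lambda(\varphi)=N_{13}+N_{14}-\tfrac12N_{11}-N_{12}.$$

Then $\Lambda_1=2\Lambda I$ and $\Lambda_2=-2\Lambda$, and (24) becomes

$$\dot y^2=4(|T|^2-\Lambda^2)\,y^2(I-y)^2.$$

If $|\Lambda|<|T|$, there is a solution

$$y(\tau)=\frac{I}{1+\exp\left(-2I\sqrt{|T|^2-\Lambda^2}\,(\tau-\tau_*)\right)},\tag{27}$$

which increases from $0$ to $I$. It is the counterpart of the "slider" orbit used for the Schrödinger equation by Colliander et al. (2010).

It remains to find such angles. By (13),

$$\Lambda(0)=\tfrac32\lambda^2>0,\qquad\Lambda(\pi/2)=-\frac{\lambda^2(1+3\lambda+38\lambda^2+24\lambda^3)}{2(1+\lambda)(1+2\lambda)(1+4\lambda)}<0.$$

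So $\Lambda$ vanishes at some angle in $(0,\pi/2)$. By Proposition 2, $|\Lambda|<|T|$ near that angle.

At $\varphi=\pi/2$ we have $T=\lambda^2/((1+\lambda)(1+2\lambda))$, and the inequality reads $24\lambda^3+38\lambda^2-5\lambda-1<0$. This cubic is convex for $\lambda\ge0$ and negative at $0$ and $1/5$. Hence it is negative between them.

Choose $\tau_*$ and $\tau_0$ so that $y(0)=\delta I/2$ and $y(\tau_0)=(1-\delta/2)I$, and apply Theorem 1. The data are doubly periodic because $k_1$ and $k_3$ are linearly independent. They have $q=0$ exactly, by (3). Both properties are preserved by the flow. The four frequencies are equal, so the energy fractions are $1-y/I+o(1)$ and $y/I+o(1)$ as $\varepsilon\to0$. ∎

## CONCLUSIONS

The amplitude equations of Poincaré waves have been proved to describe the full rotating shallow water system on the four-wave time scale. The result allows infinitely many carriers, modulation on the scale $\varepsilon^{-2}$, and two-way coupling with a geostrophic flow of order $\varepsilon^2$. The waves do not break on any fixed slow-time interval on which the amplitude equations have a smooth solution.

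The mutual frequency shift (12) is positive, and for this reason every pair of waves with distinct nonzero wave vectors has a four-wave instability. Its growth and saturation are given by (25). For standing waves the coupling (26) never vanishes, and the conversion (27) is complete in the small-amplitude limit.

In all these statements the admissible $\varepsilon$ depends on the slow-time interval and on the size of the seed. Longer times, on which resonances of five or more waves may act, are not covered.
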